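\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spa}{span}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Sph{{\mathbb S}}
\def\fg{{\mathfrak g}}
\def\fgl{{\mathfrak{gl}}}
\def\fn{{\mathfrak n}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\fz{{\mathfrak z}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}
\def\bF{{\mathbf F}}
\let\lra=\longrightarrow
\def\eps{\epsilon}

\title{Vector fields on the moduli of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

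\section{Introduction}

Fix a compact Riemann surface $Y$ of genus $g\ge 2$ and coprime integers
$r\ge 2$ and $d$. Stable bundles on $Y$ of rank $r$ with a fixed
determinant of degree $d$ form a projective manifold $M_{r,d}$ of dimension
$(r^2-1)(g-1)$. Its top $(r-1)(g-1)$ Chern classes vanish:
\begin{equation}\label{NR}
c_i(M_{r,d})=0\qquad\text{for } i>r(r-1)(g-1).
\end{equation}
The simplest possible reason for such a vanishing would be the existence of
$(r-1)(g-1)$ continuous vector fields that are linearly independent over
$\CC$ at every point. In this paper we construct such vector fields on flag
bundles over $M_{r,d}$, in every rank and genus. In rank two we construct
asymptotically that many on $M_{2,1}$ itself.

For $r=2$, the statement \eqref{NR} is the conjecture of Newstead and
Ramanan \cite{New,Ram}. Gieseker \cite{Gie} proved it by degenerating $Y$ to
a nodal curve, and Zagier \cite{Zag} by computing in the cohomology ring.
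Kiem and Li \cite{KL} carried the degeneration method to rank three, where
they obtained \eqref{NR} in all degrees but one. The general case is a
theorem of Teleman and Woodward \cite{TW}, who deduced it from their index
formula. The companion conjecture on Pontryagin classes has a geometric
proof by sections without common zeros, due to Weitsman \cite{Wei}; see also
\cite{EK,GW}.

These proofs of \eqref{NR} do not produce vector fields, and the existence
of vector fields is a much stronger property. Call $k$ continuous sections
of a complex vector bundle a \emph{$k$-frame} if they are everywhere
linearly independent. For a compact complex manifold $X$, let $\spa_\CC X$
be the largest $k$ for which $TX$ has a $k$-frame. When $2k\le\dim_\CC X$,
a $k$-frame exists if and only if a stable cohomotopy class $\gamma_k(TX)$
vanishes (see \S\ref{sec3}). The top $k$ Chern classes record the image of
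this class in ordinary cohomology. The class itself also involves the stable
homotopy groups of spheres in degrees up to $2k-2$.

We replace the degeneration of $Y$ by its topological model. Cut $Y$ along
$g$ disjoint circles, the vanishing cycles of a rational nodal curve. A flat
unitary connection with holonomy $A_j$ around the $j$-th circle can be
reglued there by any element of the centralizer of $A_j$. This gives
Goldman's twist vectors \cite{Gol}. They span an isotropic subspace, so for
them real independence implies complex independence. Each centralizer has
dimension at least $r-1$, which is the source of the factor $r-1$. The
analogous fact for the wonderful compactification, which parameterizes the
gluing data at a node, is due to Brion and Kausz \cite{BK}. We have two
difficulties to overcome: the centralizers jump in dimension, and the twist
vectors satisfy linear relations where the connection on the cut surface is
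reducible.

Let $\cE_y$ be the restriction of a universal bundle to
$M_{r,d}\times\{y\}$, and let $\bF_m\to M_{r,d}$ be the fiber product of $m$
copies of its bundle of full flags.

\begin{theo}\label{thA}
For all $r$, $d$ and $g$, we have $\spa_\CC\bF_{g+1}\ge (r-1)(g-1)$.
\end{theo}

This implies \eqref{NR} at once (Corollary \ref{corNR}), and the proof uses
only linear algebra and elementary obstruction theory. If we ignore the
primes up to $r$, a single flag is enough, and in ranks two and three no
flag is needed.

\begin{theo}\label{thB}
Let $X$ be either a moduli space of parabolic bundles on $Y$ of any rank $r$
and any degree, with fixed determinant, a full flag at one point and generic
weights, or the space $M_{r,d}$ with $r\le 3$. Then the obstruction
$\gamma_{(r-1)(g-1)}(TX)$ is annihilated by a power of $r!$.
\end{theo}

In rank two we can also control the remaining prime, by means of the
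nilpotence theorem of Devinatz, Hopkins and Smith \cite{DHS}.

\begin{theo}\label{thC}
We have $g-o(g)\le\spa_\CC M_{2,1}\le g-1$ as $g\to\infty$.
\end{theo}

The upper bound holds because $c_{2g-2}(M_{2,1})\neq0$ \cite{Zag}. For the
same reason Theorem \ref{thA} is optimal when $r=2$. These results stop
short of the natural conjecture that $\spa_\CC M_{r,d}=(r-1)(g-1)$. We do
not remove the error term in Theorem \ref{thC}, we need a flag when
$r\ge4$, and we prove no upper bound when $r\ge3$.

Section \ref{sec1} introduces the twist vectors and determines their
relations. Theorem \ref{thA} is proved in \S\ref{sec2}, and the parabolic
case of Theorem \ref{thB} in \S\ref{sec3}. In \S\ref{sec4} we dispense with
the flag in ranks two and three. Section \ref{sec5} contains the proof of
Theorem \ref{thC}.

\section{Twist vectors}\label{sec1}

In this section we describe the moduli spaces by unitary matrices and show
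that the relations among twist vectors are controlled by a trivial bundle of
rank $r-1$.

\subsection{The moduli spaces}

Let $G=SU(r)$, let $T\subset G$ be the diagonal torus, and let $\fg$ and
$\ft$ be their Lie algebras. We use the Hilbert--Schmidt norm on matrices,
so that $\langle X,X'\rangle=-\tr XX'$ on $\fg$. For $C\in T$ put
$$R_C=\Bigl\{\rho=(A_1,\dots,A_g;B_1,\dots,B_g)\in G^{2g}\ \Big|\
\mu(\rho):=\prod_{j=1}^g A_jB_jA_j^{-1}B_j^{-1}=C\Bigr\}.$$
We always assume that no product of $s$ diagonal entries of $C$, with
$0<s<r$, equals $1$. Since $C$ has determinant one on any $\rho$-invariant
subspace, every $\rho\in R_C$ is then irreducible. Hence $\mu$ is a
submersion along $R_C$. Two cases concern us.

\begin{enumerate}
\item If $C$ is a scalar, necessarily a primitive $r$-th root of unity
$\zeta$, then $R_C/G$ is one of the spaces $M_{r,d}$, and all of them arise
in this way \cite{NS,AB}.
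\item If $C$ has distinct eigenvalues, then $N=R_C/T$ is a moduli space of
parabolic bundles with a full flag at one point \cite{MS}. These are the
spaces in Theorem \ref{thB}, and the assumption on $C$ is what we mean by
generic weights. When $C$ is close to $\zeta$, we have $N=\bF_1$.
\end{enumerate}

In both cases the quotient is a compact K\"ahler manifold, whose K\"ahler
form $\omega$ is given by the cup product on the cohomology of the local
system $\fg_\rho$ \cite{AB,BiG,GHJW}. We denote the complex structure by $J$.
The bundle with fiber $\PP^{r-1}$ associated to $R_C$ is the projectivized
universal bundle at the base point.

\subsection{The twist map}

We write a tangent vector to $G^{2g}$ at $\rho$ as
$w=(a_1,\dots,a_g;b_1,\dots,b_g)$, where $a_j=A_j^{-1}\delta A_j$ and
$b_j=B_j^{-1}\delta B_j$. Up to sign, the infinitesimal conjugation by
$\phi\in\fg$ is
$$\partial\phi=(P_1\phi,\dots,P_g\phi;\,Q_1\phi,\dots,Q_g\phi),$$
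where $P_j\phi=\phi-A_j^{-1}\phi A_j$ and $Q_j\phi=\phi-B_j^{-1}\phi B_j$.
The map $\partial$ is injective because $\rho$ is irreducible. Since
conjugation is an isometry,
\begin{equation}\label{pos}
\langle Q_j\phi,\phi\rangle=\tfrac12|Q_j\phi|^2\ge0 .
\end{equation}

For $X=(X_1,\dots,X_g)\in\fg^g$, let $\tilde X$ be the orthogonal projection
of $(0;X)$ to $T_\rho R_C$, and let $\tau(X)$ be the image of $\tilde X$ in
the tangent space of the moduli space. The derivative of the $j$-th
commutator in the direction $(0;X)$ has norm $|[A_j,X_j]|$. As $\mu$ is a
submersion along the compact set $R_C$, we get, uniformly in $\rho$,
\begin{equation}\label{err}
\tilde X=(0;X)+O\Bigl(\sum_j|[A_j,X_j]|\Bigr).
\end{equation}
In particular $\tilde X=(0;X)$ when $X$ lies in
$$I_\rho=\fz(A_1)\oplus\dots\oplus\fz(A_g),$$
where $\fz(A)\subset\fg$ is the centralizer of $A$. We extend $\tau$ to
$\fg_\CC^g$ by $\tau(X'+iX'')=\tau(X')+J\tau(X'')$. It is continuous in
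$\rho$ and compatible with conjugation.

For $X\in I_\rho$, the class $\tau(X)$ is Poincar\'e dual to the twisted
cycle formed by the loops with holonomy $A_j$, with coefficients $X_j$. So we
have Goldman's duality formula \cite{Gol}: with $\omega$ suitably normalized,
\begin{equation}\label{dual}
\omega(w,\tau(X))=\sum_j\langle a_j,X_j\rangle
\qquad\text{for } w=(a;b)\in T_\rho R_C,\ X\in I_\rho .
\end{equation}

\begin{lemm}\label{iso}
The subspace $\tau(I_\rho)$ is isotropic. If $X',X''\in I_\rho$ and
$\tau(X'+iX'')=0$, then $\tau(X')=\tau(X'')=0$.
\end{lemm}

\begin{proof}
The first statement is \eqref{dual} with $a=0$. If $\tau(X')=-J\tau(X'')$,
it gives $\omega(\tau(X''),J\tau(X''))=0$, so both vectors vanish.
\end{proof}

\subsection{The relations}

Assume now that we are in the parabolic case, and define
$$\Psi:\fg_\CC^g\lra T_{[\rho]}N\oplus\ft_\CC,\qquad
\Psi(X)=\bigl(\tau(X),\ \pr_\ft(X_1+\dots+X_g)\bigr).$$
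Because $T$ acts trivially on $\ft_\CC$, the second summand descends to a
trivial bundle of rank $r-1$ on $N$.

\begin{prop}\label{inj}
There is a $\delta>0$ such that $\Psi(X)\ne0$ whenever $\rho\in R_C$,
$X\ne0$ and $|[A_j,X_j]|\le\delta|X|$ for all $j$.
\end{prop}

\begin{proof}
By compactness it suffices to show that $\Psi$ is injective on
$I_\rho\otimes\CC$ for each $\rho$. By Lemma \ref{iso} it suffices to treat
$X\in I_\rho$. If $\tau(X)=0$, then $(0;X)=\partial\phi$ for some
$\phi\in\ft$. If the second component of $\Psi(X)$ vanishes as well, then
\eqref{pos} gives
$$0=\sum_j\langle X_j,\phi\rangle=\sum_j\langle Q_j\phi,\phi\rangle
=\tfrac12|X|^2 .\qedhere$$
\end{proof}

\section{Vector fields on the flag bundles}\label{sec2}

We would like to choose $r-1$ independent elements of $\fz(A)\otimes\CC$
that vary continuously with $A$. In this section we show that this is
possible after two relaxations. The elements need only commute with $A$
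approximately, and they may have a component tangent to a flag manifold.

\subsection{One handle}

For $S\subset\{1,\dots,r\}$ with $s\ge1$ elements, let $U(S)$ be the unitary
group of $\CC^S$, let $T_S$ be its diagonal torus, and let
$\fn(S)\subset\fgl(S)$ be the space of strictly lower triangular matrices.
The torus acts on $U(S)$, $\fgl(S)$ and $\fn(S)$ by conjugation. Put
$$W(S)=\Hom\bigl(\CC^S,\fgl(S)\oplus\fn(S)\bigr),$$
with $T_S$ acting on the target only.

\begin{defi}
For $A\in U(S)$ and $\delta>0$, let $\cG(A,\delta)$ be the set of
$(h,v)\in W(S)$ such that
$$|[A,h(c)]|<\delta|h(c)|\qquad\text{for every nonzero } c\in\ker v .$$
\end{defi}

\begin{lemm}\label{conn}
The space $\cG(A,\delta)$ is $(s^2-s)$-connected.
\end{lemm}

\begin{proof}
Consider the Hermitian form $q(h)=\delta^2|h|^2-|[A,h]|^2$ on $\fgl(S)$. Let
$K_+$ be the sum of its positive eigenspaces and $K_-$ the sum of the
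others. The centralizer of $A$ lies in $K_+$, so $\dim K_+\ge s$. Since
$q(h_++th_-)\ge q(h_++h_-)$ for $0\le t\le1$, shrinking the $K_-$-component
is a deformation retraction of $\cG(A,\delta)$. Its image is the space of
injective linear maps $\CC^s\to K_+\oplus\fn(S)$. The space of injections
$\CC^s\to\CC^p$ is $2(p-s)$-connected, and here $p-s\ge(s^2-s)/2$.
\end{proof}

\begin{prop}\label{local}
For every $\delta>0$ there is a continuous map
$f:U(r)\to W(\{1,\dots,r\})$, equivariant for the diagonal torus, such that
$f(A)\in\cG(A,\delta)$ for all $A$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and put $\delta_s=4r^2s\,\eps$. We construct equivariant maps
$f_S:U(S)\to W(S)$ by induction on $s=|S|$, so that
$f_S(A)\in\cG(A,\delta_s)$ and
\begin{equation}\label{sum}
f_S(A'\oplus A'')=f_{S'}(A')\oplus f_{S''}(A'')
\qquad\text{whenever } S=S'\sqcup S'' .
\end{equation}
This proves the proposition, as $\eps$ is arbitrary. For $s=1$ we take
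$h=\mathrm{id}$.

Let $s\ge2$, and let $D\subset U(S)$ be the union of the subgroups
$U(S')\times U(S'')$ over all nontrivial decompositions of $S$. Formula
\eqref{sum} defines $f_S$ on each of these subgroups. The definitions agree
on intersections, as one sees by passing to the common refinement of two
decompositions. So $f_S$ is continuous and equivariant on $D$. For
$A\in D$ we have $f_S(A)\in\cG(A,\delta_{s-1})$, because the form $q$ is
additive over blocks.

Outside $D$ the stabilizer in $T_S$ is the group $Z$ of scalars, and the
orbit space has dimension $s^2-s+1$. By the equivariant triangulation
theorem \cite{Ill}, $U(S)$ is obtained from $D$ by attaching finitely many
cells $(T_S/Z)\times\Delta^e$ with $e\le s^2-s+1$. After subdividing, we may
assume that the image of each $\{1\}\times\Delta^e$ has diameter at most
$\eps$. Note that
\begin{equation}\label{move}
\cG(A,\delta')\subset\cG(A_0,\delta'+2\eps)\qquad\text{if }|A-A_0|\le\eps .
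\end{equation}

Suppose that $f_S$ has been extended over the cells of dimension less than
$e$, with $f_S(A)\in\cG(A,\delta')$. Take a cell of dimension $e$ and a
point $A_0$ in the image of $\{1\}\times\Delta^e$. By \eqref{move}, $f_S$
maps $\partial\Delta^e$ into $\cG(A_0,\delta'+2\eps)$. Since
$e-1\le s^2-s$, Lemma \ref{conn} lets us extend this map over $\Delta^e$. As
$Z$ acts trivially on $W(S)$, it then extends equivariantly over the cell.
By \eqref{move} again, the extension satisfies
$f_S(A)\in\cG(A,\delta'+4\eps)$. There are at most $r^2$ values of $e$, so
in the end $f_S(A)\in\cG(A,\delta_s)$ for all $A$.
\end{proof}

\subsection{The frames}

Let $N=R_C/T$ be any of our parabolic moduli spaces, and put
$$\pi:\tilde N=R_C\times_T(G/T)^g\lra N .$$
This is the fiber product of $g$ copies of the flag bundle. As a topological
complex vector bundle, $T\tilde N\cong\pi^*TN\oplus V$, where $V$ is the
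vertical tangent bundle. When $N=\bF_1$ we have $\tilde N=\bF_{g+1}$, so the
following statement contains Theorem \ref{thA}.

\begin{theo}\label{frames}
The bundle $T\tilde N$ has an $(r-1)(g-1)$-frame.
\end{theo}

\begin{proof}
Take $\delta$ from Proposition \ref{inj}, and then $f(A)=(h_A,v_A)$ from
Proposition \ref{local}. Identify $T(G/T)$ with $G\times_T\fn$. Given a
point $(\rho,u_1T,\dots,u_gT)$ and a vector $(c_1,\dots,c_g)\in(\CC^r)^g$,
put $A_j'=u_j^{-1}A_ju_j$ and
$$H_j=u_j\,h_{A_j'}(c_j)\,u_j^{-1}\in\fgl_r,\qquad
V_j=[u_j,v_{A'_j}(c_j)]\in T_{u_jT}(G/T).$$
By the equivariance of $f$, these depend only on the cosets $u_jT$. Let
$X_j$ be the trace-free part of $H_j$. The assignment
$$(c_j)\longmapsto\bigl(\Psi(X),\ (\tr H_j)_j,\ (V_j)_j\bigr)$$
is linear and $T$-equivariant, so it defines a bundle map
$$\CC^{rg}\lra\pi^*TN\oplus\CC^{r-1}\oplus\CC^g\oplus V$$
over $\tilde N$.

This map is injective. Indeed, suppose that $(c_j)\ne0$ and that all $V_j$
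and $\tr H_j$ vanish. Then $X_j=H_j$, and $|[A_j,X_j]|<\delta|X_j|$ for
every $j$ with $c_j\ne0$, while $X_j=0$ for the other $j$. Hence $X\ne0$,
and $\Psi(X)\ne0$ by Proposition \ref{inj}.

Put $l=r-1+g$ and $k=rg-l=(r-1)(g-1)$. We have shown that
$T\tilde N\oplus\CC^l\cong E\oplus\CC^k\oplus\CC^l$ for some bundle $E$.
Stably isomorphic complex bundles of rank $n$ over a complex of dimension at
most $2n$ are isomorphic. Therefore $T\tilde N\cong E\oplus\CC^k$.
\end{proof}

We recover the theorem of Teleman and Woodward for $M_{r,d}$.

\begin{coro}\label{corNR}
The vanishing \eqref{NR} holds in integral cohomology.
\end{coro}

\begin{proof}
Let $c_i(M_{r,d})$ be the highest nonzero Chern class. Let
$p:\bF_{g+1}\to M_{r,d}$ be the projection, with vertical tangent bundle
$T_p$ of rank $e$. Then $c_{i+e}(\bF_{g+1})=p^*c_i(M_{r,d})\,c_e(T_p)$. Its
direct image is $(r!)^{g+1}c_i(M_{r,d})$, which is nonzero because the
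cohomology of $M_{r,d}$ is torsion free \cite{AB}. Theorem \ref{thA} now
gives $i+e\le\dim\bF_{g+1}-(r-1)(g-1)$, that is, $i\le r(r-1)(g-1)$.
\end{proof}

\section{The obstruction class}\label{sec3}

Here we recall the definition of $\gamma_k$ and prove Theorem \ref{thB} for
parabolic bundles.

\subsection{Euler classes in stable cohomotopy}

Our reference for the standard facts below is \cite{CJ}. Let $\xi$ be a
virtual real vector bundle over a finite complex $X$. We write
$$\pi^\xi(X)=[X^{-\xi},\Sph],$$
where $X^{-\xi}$ is the Thom spectrum and $\Sph$ is the sphere spectrum.
This group is zero if the rank of $\xi$ exceeds $\dim X$. A vector bundle
$\xi$ has an Euler class $e(\xi)\in\pi^\xi(X)$, which is multiplicative
under direct sums. A section without zeros on a subspace lifts $e(\xi)$ to a
class relative to that subspace. By the Gysin sequence, any class that
vanishes on the sphere bundle $S(\xi)$ is a multiple of $e(\xi)$.

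For a complex bundle $E$ of rank $n$ over $X$, put
$$\gamma_k(E)=e(E\otimes H)\in\pi^{E\otimes H}(X\times\PP^{k-1}),$$
where $H$ is the hyperplane bundle. A section of $E\otimes H$ is the same as
a family of $U(1)$-equivariant maps $S^{2k-1}\to E_x$. Thus a $k$-frame
forces $\gamma_k(E)=0$. The converse holds in the metastable range.

\begin{theo}[\cite{Kos}; see also \cite{CJ}]\label{meta}
Let $X$ be a closed manifold of real dimension at most $4(n-k)$. Then $E$
has a $k$-frame if and only if $\gamma_k(E)=0$.
\end{theo}

In \cite{Kos} the obstruction appears in its Poincar\'e dual form, as a
normal bordism class. The hypothesis holds for the tangent bundles of all
our moduli spaces when $k\le(r-1)(g-1)$, since then $k\le n/3$.

\begin{lemm}\label{stab}
If $\dim X\le 2n$ and $l\ge1$, then $\gamma_k(E)$ and
$\gamma_{k+l}(E\oplus\CC^l)$ have the same order.
\end{lemm}

\begin{proof}
Put $\xi=(E\oplus\CC^l)\otimes H$. The subspace
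$\PP^{k-1}\subset\PP^{k+l-1}$ is the transverse zero locus of a section of
$\CC^l\otimes H$, and its complement retracts to $\PP^{l-1}$. This gives an
exact sequence
$$\pi^{\xi-1}(X\times\PP^{l-1})\lra\pi^{E\otimes H}(X\times\PP^{k-1})
\lra\pi^{\xi}(X\times\PP^{k+l-1}),$$
in which the second map sends $\gamma_k(E)$ to $\gamma_{k+l}(E\oplus\CC^l)$.
The first group is zero, because $2n+2l-1>\dim(X\times\PP^{l-1})$.
\end{proof}

\subsection{Transfer from the eigenflags}

We use the transfer of Becker and Gottlieb \cite{BG}, localized at the zeros
of a vector field.

\begin{lemm}\label{transfer}
Let $\pi:\tilde X\to X$ be a smooth bundle of closed manifolds, with $X$
connected and with fiber $F$. Let $\sigma$ be a vertical vector field. If
$x\in\pi^\xi(X)$ and $\pi^*x$ vanishes on a neighborhood of the zero set of
$\sigma$, then $x$ is annihilated by a power of $\chi(F)$.
\end{lemm}

\begin{proof}
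Let $V$ be the vertical tangent bundle. The classes $e(V)$ and $\pi^*x$
vanish on two open sets that cover $\tilde X$, so their product is zero.
Integration along the fiber gives $ux=0$, where $u=\pi_!e(V)\in\pi^0(X)$. The
restriction of $u$ to a point is $\chi(F)$, so $\chi(F)-u$ is nilpotent.
Hence $\chi(F)^ex=(\chi(F)-u)^ex=0$ for large $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB} for parabolic bundles]
Regard $A_j$ as an element of the Lie algebra $\fgl_r$. It generates a
vector field on the flag manifold, whose zeros are the flags preserved by
$A_j$. Together these fields form a vertical vector field on $\tilde N$,
with zero set
$$N'=\{[\rho,u_1T,\dots,u_gT]\mid u_j^{-1}A_ju_j\in T\text{ for all }j\}.$$
At a point of $N'$ and for $c_j\in\ft_\CC$, the matrix $X_j=u_jc_ju_j^{-1}$
commutes with $A_j$. By Proposition \ref{inj}, the map $(c_j)\mapsto\Psi(X)$
is an $(r-1)g$-frame of $\pi^*TN\oplus\CC^{r-1}$ on $N'$, and hence on a
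neighborhood of $N'$. The fiber of $\pi$ has Euler number $(r!)^g$. By Lemma
\ref{transfer}, applied over $N\times\PP^{(r-1)g-1}$, a power of $r!$
annihilates $\gamma_{(r-1)g}(TN\oplus\CC^{r-1})$. Lemma \ref{stab} completes
the proof.
\end{proof}

\section{Removing the last flag}\label{sec4}

In this section $r\le3$, $C=\zeta$ is a scalar, $R=R_C$ and $M=R/G$. The
relations among twist vectors no longer embed in a trivial bundle by the
formula of \S\ref{sec1}. Instead we twist along the last $g-1$ circles, and
use the first circle to correct the result where it vanishes. The correction
is not linear, which does no harm in view of Theorem \ref{meta}.

\subsection{The statement}

For $\delta\ge0$, let $\cX_\delta$ be the compact set of pairs $(\rho,X)$
with $\rho\in R$ and $X=(X_2,\dots,X_g)\in\fg_\CC^{g-1}$, such that $|X|=1$
and $|[A_j,X_j]|\le\delta$ for $j\ge2$.

\begin{prop}\label{corr}
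For some $\delta>0$ there is a continuous family of nonzero vectors
$\Phi(\rho,X)\in T_{[\rho]}M$, indexed by $(\rho,X)\in\cX_\delta$, which is
invariant under conjugation and satisfies $\Phi(\rho,zX)=z\Phi(\rho,X)$ for
$z\in U(1)$.
\end{prop}

The restriction on the rank is used only in the following lemma. Let
$\fs_\rho\subset\fg$ be the common centralizer of the $2g$ matrices $A_j$
and $B_jA_jB_j^{-1}$.

\begin{lemm}\label{abel}
The Lie algebra $\fs_\rho$ is abelian.
\end{lemm}

\begin{proof}
Otherwise, as a representation of the group generated by these matrices,
$\CC^r$ contains some irreducible summand twice. Since $r\le3$, this summand
is a character $\chi$, and $A_j$ has only one repeated eigenvalue. Thus
$\chi(A_j)=\chi(B_jA_jB_j^{-1})$ for all $j$. This gives
$\zeta=\chi(\mu(\rho))=1$, a contradiction.
\end{proof}

\subsection{The correction term}

Define $L_\rho:\fg^{g-1}\to\fg$ by
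$$LX=(\partial^*\partial)^{-1}\partial^*(0,\dots,0;0,X_2,\dots,X_g),$$
and extend it complex linearly. Let
$$\cZ=\{(\rho,X)\in\cX_0\mid\tau(0,X)=0\}.$$
At a point of $\cZ$, Lemma \ref{iso} shows that $(0;0,X)=\partial\phi$ with
$\phi=LX\ne0$. Thus $\phi$ commutes with $B_1$ and with every $A_j$. As
$Q_j\phi$ commutes with $A_j$, so does $B_j^{-1}\phi B_j$, and therefore
$\phi\in\fs_\rho\otimes\CC$. Moreover
\begin{equation}\label{nonzero}
\tau(LX,0)\ne0\qquad\text{on }\cZ .
\end{equation}
For otherwise Lemma \ref{iso} would put $\phi$ in the image of $Q_1$, which
meets the kernel of $Q_1$ only in $0$.

\begin{lemm}\label{key}
There is a neighborhood of $\cZ$ in $\cX_0$ on which
$\tau(0,X)\ne t\,\tau(LX,0)$ for all real $t>0$.
\end{lemm}

\begin{proof}
Suppose not. Then there is a sequence of solutions $(\rho,X,t)$, with $t>0$,
such that $(\rho,X)$ converges to a point of $\cZ$. We suppress the index of
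the sequence; all limits and estimates refer to it. By \eqref{nonzero},
$t\to0$.

Write $\lim LX=\phi'+i\phi''$ with $\phi',\phi''\in\fg$. By Lemma
\ref{abel} this is a nonzero normal matrix. After multiplying every $X$ by
one generic element of $U(1)$, we may assume that its distinct eigenvalues
have distinct real parts and distinct imaginary parts. Then $\phi'$ and
$\phi''$ are nonzero and have the same eigenspaces.

Write $X=X'+iX''$, and put
$$u'=\tau(-tLX',X'),\qquad u''=\tau(-tLX'',X'').$$
Our assumption is that $u'+Ju''=0$. So $u'$ and $u''$ have the same length
$\eta$ in the K\"ahler metric, and
\begin{equation}\label{area}
|\omega(u',u'')|=\eta^2 .
\end{equation}
By Lemma \ref{iso}, applied at the limit point, $\eta\to0$. We will show
that $\eta>0$ and $\omega(u',u'')=o(\eta^2)$.

We first compare $t$ with $\eta$. Since $[A_1,LX']\to0$ and $[A_j,X_j']=0$
for $j\ge2$, the estimate \eqref{err} gives
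\begin{equation}\label{dec}
(0;-tLX',X')=\partial\psi+w+o(t),
\end{equation}
where $w\in T_\rho R$ is orthogonal to the orbit and represents $u'$. Here
$w=O(\eta)$ and $\psi\to\phi'$. Pair the $b_1$-component of \eqref{dec} with
$\psi$ and use \eqref{pos}. We obtain
$$0\le\langle Q_1\psi,\psi\rangle=-t|\phi'|^2+o(t)+O(\eta).$$
Hence $t=O(\eta)$, and in particular $\eta>0$.

Next put $z'=\tau(LX',0)$ and $z''=\tau(LX'',0)$. We claim that
\begin{equation}\label{small}
\omega(u',z'')=o(\eta).
\end{equation}
At the limit point $\phi''$ commutes with $A_1$, so \eqref{dual} applies
there. By continuity,
$\omega(u',z'')=\langle a_1(w),\phi''\rangle+o(\eta)$. The $a_1$-component
of \eqref{dec} reads $P_1\psi=-a_1(w)+o(\eta)$. So $P_1\psi=O(\eta)$, and it
remains to show that $\langle P_1\psi,\phi''\rangle=o(\eta)$. Consider the
Hermitian matrices $K=i\psi$ and $K_1=A_1^{-1}KA_1$; their difference is
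$iP_1\psi$. Because $\phi'$ and $\phi''$ have the same eigenspaces, there is
a real polynomial $p$ whose derivative $\dot p$ satisfies
$\dot p(i\phi')=i\phi''$. By Taylor's formula,
$$0=\tr p(K_1)-\tr p(K)=\tr\bigl((K_1-K)\,\dot p(K)\bigr)+O(\eta^2).$$
Since $\dot p(K)\to i\phi''$, this proves \eqref{small}. The same argument,
with the real and imaginary parts exchanged, gives $\omega(u'',z')=o(\eta)$.

Finally, $u'+tz'=\tau(0,X')$ and $u''+tz''=\tau(0,X'')$ lie in the isotropic
space $\tau(I_\rho)$. Also $\omega(z',z'')\to0$, by isotropy at the limit
point. Therefore
$$\omega(u',u'')=-t\,\omega(u',z'')-t\,\omega(z',u'')-t^2\omega(z',z'')
=o(\eta^2),$$
which contradicts \eqref{area}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{corr}]
We may take the neighborhood in Lemma \ref{key} to be open and invariant
under $G\times U(1)$. Choose a continuous invariant function $\theta\ge0$ on
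$R\times\{|X|=1\}$ which is positive on $\cZ$ and vanishes at the points of
$\cX_0$ outside this neighborhood. Put
$$\Phi(\rho,X)=\tau(0,X)-\theta(\rho,X)\,\tau(LX,0).$$
At a point of $\cX_0$ where $\theta>0$, this is nonzero by Lemma \ref{key}.
Where $\theta=0$, it is nonzero because the point is not in $\cZ$. By
compactness, $\Phi$ has no zero on $\cX_\delta$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB} for $M_{r,d}$, $r\le3$]
Let $\pi:\tilde M=R\times_G(G/T)^{g-1}\to M$, and let $M'\subset\tilde M$ be
the locus where $u_j^{-1}A_ju_j\in T$ for $j=2,\dots,g$. As in \S\ref{sec3},
it is the zero set of a vertical vector field. For a unit vector
$(c_2,\dots,c_g)\in\ft_\CC^{g-1}$ put $X_j=u_jc_ju_j^{-1}$. On a
neighborhood $U$ of $M'$ we have $(\rho,X)\in\cX_\delta$ for all such
vectors. So $\Phi(\rho,X)$ is a section of $\pi^*TM\otimes H$ without zeros
over $U\times\PP(\ft_\CC^{g-1})$. Now apply Lemma \ref{transfer}.
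\end{proof}

\section{The rank two case}\label{sec5}

Let $r=2$ and $M=M_{2,1}$. In this section we prove Theorem \ref{thC}. We
show that each vector field we give up makes the obstruction divisible by
one more copy of a class that vanishes in complex cobordism.

\subsection{Divisibility of the obstruction}

Let $\nu=R\times_G\fg$. This is the real bundle $\mathfrak{su}(\cE_y)$ of
rank three on $M$.

\begin{prop}\label{div}
If $k,m\ge1$ and $k+m=g$, then $\gamma_k(TM)$ is a multiple of $e(\nu)^m$.
\end{prop}

\begin{proof}
By the Gysin sequence, it suffices to find a section of $TM\otimes H$
without zeros over $S(\nu^{\oplus m})\times\PP^{k-1}$. View a unit vector
$c\in\CC^k$ as a polynomial of degree less than $k$, and a unit vector
$z\in\fg^m$ as a $\fg$-valued polynomial of degree less than $m$. Put
$x_j=A_j-A_j^{-1}\in\fg$. For a small constant $\eps>0$, define
$$X_j=c(j)\bigl(x_j+i\eps\,z(j)\bigr)\in\fg_\CC,\qquad j=2,\dots,g .$$
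The polynomials $c$ and $z$ have at most $(k-1)+(m-1)=g-2$ zeros between
them, so $X\ne0$. In $SU(2)$ the matrix $A_j-\frac12x_j$ is a scalar.
Therefore
$$|[A_j,X_j]|\le\eps\,|c(j)|\,|x_j|\,|z(j)|\le\eps\,|z(j)|\,|X_j| .$$
Thus $(\rho,X/|X|)\in\cX_\delta$ when $\eps$ is small. The vector
$\Phi(\rho,X/|X|)$ of Proposition \ref{corr} is the required section.
\end{proof}

\subsection{The nilpotence theorem}

Let $I$ be the fiber of the unit map $\Sph\to MU$ of the complex cobordism
spectrum, and let $\Sph_{\le q}$ be the $q$-th Postnikov truncation of the
sphere. Denote by $\kappa(q)$ the least $m\ge1$ for which the composite
$$I^{\wedge m}\lra\Sph\lra\Sph_{\le q}$$
is null. We use the following quantitative form of the nilpotence theorem
\cite{DHS}. It is due to Hopkins and Smith; see \cite{Mat} for this
formulation and a proof, and also \cite{HPS}.

\begin{theo}\label{nilp}
The number $\kappa(q)$ is finite, and $\kappa(q)/q\to0$ as $q\to\infty$.
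\end{theo}

The lower bound in Theorem \ref{thC} is therefore a consequence of the next
statement.

\begin{theo}
For every $g\ge2$, we have $\spa_\CC M_{2,1}\ge g-\kappa(2g)$.
\end{theo}

\begin{proof}
Put $m=\kappa(2g)$ and $k=g-m$. We may assume $k\ge1$.

The bundle $\cE_y$ is pulled back from the tautological bundle on a complex
Grassmannian $Gr$. Hence $\nu$ is pulled back from a real bundle $\nu_0$ of
rank three on $Gr$. The Thom spectrum $Gr^{-\nu_0}$ has cells in odd
dimensions only, while $\pi_*MU$ is concentrated in even degrees. So
$[Gr^{-\nu_0},MU]=0$, and $e(\nu):M^{-\nu}\to\Sph$ factors through $I$.

Let $W=(M\times\PP^{k-1})^{-TM\otimes H}$. By Proposition \ref{div}, the map
$\gamma_k(TM):W\to\Sph$ factors through $I^{\wedge m}$. By the choice of
$m$, its composite with $\Sph\to\Sph_{\le2g}$ is null. But the cells of $W$
have dimension at most $2k-2<2g$, so the map
$[W,\Sph]\to[W,\Sph_{\le2g}]$ is injective. Hence $\gamma_k(TM)=0$, and $TM$
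has a $k$-frame by Theorem \ref{meta}.
\end{proof}

\end{document}
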